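\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Singular Kolmogorov measures]{Singular parabolic measures for operators of Kolmogorov type with coefficients independent of the transversal variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

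\begin{abstract}
We consider the operators
\[
\L:=\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t
\]
in domains $\Omega=\{(X,Y,t)\in\R^{2m+1}\mid x_m>\psi(x_1,\dots,x_{m-1})\}$. Here $\psi$ is Lipschitz, and $A$ is real, symmetric, bounded, uniformly elliptic and independent of $x_m$. For elliptic and uniformly parabolic equations these assumptions imply that the boundary measure is an $A_\infty$ weight, by theorems of Jerison and Kenig and of Auscher, Egert and Nystr\"om. We prove that for operators of Kolmogorov type this is false, for every $m\ge2$ and in every such domain. If the ellipticity constant is allowed to be large, then the parabolic measure is purely singular for a generic $A$, and every $A$ acquires this property after a change on a set of arbitrarily small measure. The coefficients can be taken independent of time and, in a suitable half-space, scalar. For these operators the Dirichlet problem has no $L^p$ estimate for any finite $p$.
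\end{abstract}

\section{Introduction}

The Kolmogorov operator
\[
\mathcal K:=\Delta_X+X\cdot\nabla_Y-\partial_t,\qquad (X,Y,t)\in\R^m\times\R^m\times\R,
\]
describes a particle whose velocity $X$ is a Brownian motion and whose position $Y$ is the integral of its velocity. It diffuses in $X$ alone and is nevertheless hypoelliptic, see Kolmogorov \cite{K} and H\"ormander \cite{H}. In kinetic theory, notably in the regularity theory of the Landau equation, one is led to the operators
\begin{equation}\label{op}
\L=\L_A:=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t .
\end{equation}
There $A$ is built from the unknown, and it is only known to be measurable and symmetric with
\begin{equation}\label{ell}
\kappa^{-1}|\xi|^2\le A\xi\cdot\xi\le\kappa|\xi|^2,\qquad \xi\in\R^m .
\end{equation}
In particular, $A$ is rough in the position variables. Under these assumptions Golse, Imbert, Mouhot and Vasseur \cite{GIMV} proved H\"older continuity and the Harnack inequality for weak solutions.

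The boundary theory of \eqref{op} in Lipschitz domains was developed by Litsg{\aa}rd and Nystr\"om \cite{LN1}, following the work of Nystr\"om and Polidoro \cite{NP} on $\mathcal K$. They solved the continuous Dirichlet problem and constructed the associated parabolic, or Kolmogorov, measure $\omega$. When the coefficients and the domain do not depend on $y_m$, they also proved that $\omega$ is doubling. The next basic question, posed in \cite{LN2}, asks under what assumptions $\omega$ is absolutely continuous with respect to surface measure. The Dirichlet problem with data in $L^p$ depends on the answer. We study this question in the domains
\begin{equation}\label{dom}
\Omega=\{(X,Y,t)=(x,x_m,y,y_m,t)\in\R^{2m+1}\mid x_m>\psi(x)\},
\end{equation}
where $\psi:\R^{m-1}\to\R$ is Lipschitz.

Let us recall the situation for elliptic and uniformly parabolic equations. Some assumption on $A$ is necessary, by the examples of Caffarelli, Fabes and Kenig \cite{CFK}, Modica and Mortola \cite{MM}, and Fabes and Kenig \cite{FK}. These examples oscillate in the direction transversal to the boundary. The fundamental positive result is that nothing else can go wrong: if $A$ is independent of $x_m$, then the boundary measure is an $A_\infty$ weight, however rough $A$ is in the other variables. This is due to Jerison and Kenig \cite{JK} for symmetric elliptic operators, to Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} for non-symmetric ones, and to Auscher, Egert and Nystr\"om \cite{AEN} for parabolic operators with time-dependent coefficients. The last two proofs rest on the solution of the Kato square root problem.

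For operators of Kolmogorov type, the $A_\infty$ property was proved for $\mathcal K$ in \cite{N1}, and in \cite{LN2} for $y_m$-independent coefficients satisfying a Carleson condition. If $A=A(x)$, then the Dirichlet problem in \eqref{dom} is solvable in $L^2$ by \cite[Theorem 1.1]{LN3}. Nystr\"om \cite{N2} has recently solved the kinetic Kato problem for coefficients measurable in all variables, with a view to kinetic versions of the parabolic theory. It is therefore natural to expect that independence of $x_m$ implies absolute continuity for \eqref{op} as well.

Our main result is that it does not. Once $\kappa$ is large enough, the Kolmogorov measure is purely singular for a \emph{generic} symmetric matrix $A(x,Y,t)$. The same holds for a generic time-independent matrix $A(x,Y)$. Thus the theorem of Jerison and Kenig, which extends to $A(x)$, breaks down when the coefficients are allowed to depend on position.

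The mechanism is specific to the kinetic setting. Suppose that $\psi=0$. A particle at height $\lambda=x_m$ moves in the variable $y_m$ with speed $\lambda$. It therefore experiences a medium which oscillates rapidly in $(x_1,y_m)$ as a time-periodic medium, with frequency proportional to $\lambda$. The effective conductivity then depends on $\lambda$, although the medium does not. It passes from one value to another at a height that we can prescribe, and we call such a medium a \emph{switch}.

This alone does not give a counterexample. If $N$ switches share the available volume and act at $N$ different heights, then each has an effect of order $N^{-1}$. To obtain a singular Riesz product we need effects much larger than $N^{-1/2}$. We gain the difference by arranging the switches in a binary tree. At the $\ell$th height the tree steers the flux through the $\ell$th of $N$ leaves, which then has an effect of order at least $N^{-0.45}$. This needs strong switches in both directions. Switches which raise the conductivity near the boundary go against the usual inequality between harmonic and arithmetic means, and we build them from a cascade of space-time cell problems.

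Several of our tools are classical. We use the space-time cell problem from \cite{BLP}, the oscillating test functions of Murat and Tartar \cite{MT}, and hierarchical composites as in \cite{Mi}. Laminations in space and in time also appear in the one-dimensional parabolic counterexamples of Dong and Li \cite{DL}. Multiplying the boundary density at widely separated scales is the idea behind the examples in \cite{CFK,MM}, and the use of Baire's theorem to produce singular measures follows Simon \cite{S}. To our knowledge the switches and the selection tree are new.

\section{Preliminaries}

\subsection{Group law and metric}
The class of operators \eqref{op}--\eqref{ell} is invariant under the dilations $\delta_r(X,Y,t)=(rX,r^3Y,r^2t)$ and under left translations for the group law
\[
(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t).
\]
As in \cite{LN1} we set $\|(X,Y,t)\|=|X|+|Y|^{1/3}+|t|^{1/2}$ and use the quasi-distance
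\[
d(P,\tilde P)=\tfrac12\bigl(\|\tilde P^{-1}\circ P\|+\|P^{-1}\circ\tilde P\|\bigr).
\]
We write $Q_r^-=\{|X|<r,\ |Y|<r^3,\ -r^2<t\le0\}$ and $Q_r^-(P)=P\circ Q_r^-$.

\subsection{Geometry}
Throughout, $m\ge2$, $\Omega$ is as in \eqref{dom}, and $M$ is the Lipschitz constant of $\psi$. We identify $\partial\Omega$ with $\R^{2m}$ through the coordinates $z=(x,Y,t)$, and we let $\sigma$ be Lebesgue measure in $z$. It is comparable to surface measure. The surface balls $\Delta_r(z_0)=\{z\in\partial\Omega\mid d(z,z_0)<r\}$ satisfy $\sigma(\Delta_r(z_0))\approx r^{4m+1}$. Hence $(\partial\Omega,d,\sigma)$ is a space of homogeneous type, and the Lebesgue differentiation theorem holds on it. To measure the size of unbounded sets, we fix any probability measure $\nu$ which is mutually absolutely continuous with $\sigma$.

\subsection{Weak solutions}
A weak solution of $\L u=0$ in an open set is a function $u$ with $u,\nabla_Xu\in L^2_{\rm loc}$ such that
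\[
\int\bigl(A\nabla_Xu\cdot\nabla_X\phi+u\,(X\cdot\nabla_Y-\partial_t)\phi\bigr)\d X\d Y\d t=0
\]
for all test functions $\phi$. For every bounded continuous $f$ on $\partial\Omega$ there is a unique bounded weak solution $u_f\in C(\overline\Omega)$ with boundary values $f$, and
\begin{equation}\label{rep}
u_f(P)=\int_{\partial\Omega}f(z)\d\omega_A(P,z)
\end{equation}
for a probability measure $\omega_A(P,\cdot)$, see Lemma \ref{dp}. This is the Kolmogorov measure.

\section{Statement of main results}

Let $\A_\kappa$ be the set of measurable symmetric matrices $A=A(x,Y,t)$ which satisfy \eqref{ell}. Thus the elements of $\A_\kappa$ are independent of $x_m$. Let $\A_\kappa^0$ consist of those which are also independent of $t$. Both sets are complete metric spaces for the distance $\int|A-A'|\d\nu$, which induces the topology of $L^1_{\rm loc}$.

\begin{definition}
We call $A$ \emph{singular} if there is a Borel set $E\subset\partial\Omega$ such that $\sigma(E)=0$ and $\omega_A(P,E)=1$ for every $P\in\Omega$.
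\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $\kappa_0$ such that the following holds. Let $m\ge2$, let $\Omega$ be as in \eqref{dom} with Lipschitz constant $M$, and let $\kappa\ge\kappa_0(1+M)^2$. Let $\A$ be either $\A_\kappa$ or $\A^0_\kappa$.
\begin{enumerate}
\item[(i)] The singular elements of $\A$ contain a dense $G_\delta$ subset of $\A$.
\item[(ii)] For every $A\in\A$ and $\eta>0$ there is a singular $\hat A\in\A$ such that $\nu(\{\hat A\ne A\})<\eta$.
\end{enumerate}
\end{theorem}

One scalar function of three variables already suffices.

\begin{theorem}\label{scalar}
Let $m\ge2$, $\Omega=\{x_m>x_1\}$ and $\eta>0$. There is a measurable function $a=a(x_1,y_1,y_m)$, with $\kappa_0^{-1}\le a\le\kappa_0$ and $\nu(\{a\neq1\})<\eta$, such that $A=aI_m$ is singular. The same is true with $a=a(x_1,y_m,t)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$, $\kappa$ and $\A$ be as in Theorem \ref{main}, let $A\in\A$ be singular, and let $P\in\Omega$.
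\begin{enumerate}
\item[(i)] There is a weak solution $0\le u\le1$ with $u(P)>1/2$ which vanishes continuously on $\partial\Omega$ outside a compact set of surface measure zero.
\item[(ii)] If $p<\infty$, there is no constant $c$ such that $|u_f(P)|\le c\|f\|_{L^p(\sigma)}$ for all compactly supported continuous $f$.
\item[(iii)] Neither does such an estimate hold with one constant for all smooth elements of $\A$.
\end{enumerate}
\end{corollary}

\begin{remark}
Suppose that $\psi=0$ and that $A_{im}=0$ for $i<m$. This covers $m=1$ and all scalar coefficients. Then $x_m$ solves both the equation and its adjoint. Comparing the Green function with $x_m$, by Lemmas 8.4 and 9.1 in \cite{LN1}, gives local bounds for the density of $\omega$. This explains the assumption $m\ge2$ and the tilt of the half-space in Theorem \ref{scalar}. We will not use this remark.
\end{remark}

\begin{remark}
The constant $\kappa_0$ produced by the proof is large, and we do not know what happens when $\kappa$ is close to $1$. The dependence on $y_m$ drives the construction. Our results therefore say nothing about coefficients which are independent of both $x_m$ and $y_m$.
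\end{remark}

\subsection{Structure of the paper}
Section \ref{sbasic} treats the continuous Dirichlet problem and its stability. In Section \ref{shom} we show that certain coefficients which depend on the distance to the boundary are limits of $x_m$-independent ones. In Section \ref{sswitch} we construct the switches and the selection tree. Section \ref{slayer} describes the effect of one fast oscillation on the Kolmogorov measure. The main results are proved in Section \ref{sproof}.

\medskip
\noindent{\bf Convention concerning constants.} Unless otherwise stated, $c\ge1$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $m$, $M$ and the ellipticity constant. We write $\T=\R/2\pi\mathbb Z$. The mean value over all periodic variables is denoted by $\av\cdot$, and the mean value over the variable $s$ alone by $\av\cdot_s$.

\section{Basic principles and estimates}\label{sbasic}

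\subsection{The continuous Dirichlet problem}
In this subsection $A$ may depend on all variables. We use two interior results. First, by \cite{GIMV} and the energy estimate, a bounded weak solution is locally H\"older continuous and has $\nabla_Xu\in L^2_{\rm loc}$, with bounds depending on $A$ only through $\kappa$. Second, we use the weak Harnack inequality of \cite{GI,GM}. It provides $p_0,r_0\in(0,1)$ and a cylinder $\tilde Q=\{|X|<r_0,\ |Y|<r_0^3,\ t\in I\}$, with $I\subset(-1,-r_0^2)$ an interval, such that
\begin{equation}\label{wh}
\|u\|_{L^{p_0}(\tilde Q)}\le c\inf_{Q^-_{r_0}}u
\end{equation}
for non-negative weak supersolutions in $Q_1^-$.

The next two lemmas are versions of Theorems 3.2 and 3.1 in \cite{LN1} without qualitative assumptions on $A$; see also \cite{LN4}.

\begin{lemma}\label{decay}
There is $\alpha=\alpha(m,\kappa,M)>0$ such that the following holds. Let $u$ be a bounded weak solution in $\Omega$ with $\limsup u\le0$ at every point of $\Delta_R(z_0)$. Then
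\[
u(P)\le c\,(d(P,z_0)/R)^\alpha\sup_\Omega u_+,\qquad P\in\Omega .
\]
\end{lemma}

\begin{proof}
We may assume that $d(P,z_0)\le R/c$. Let $P'\in\partial\Omega$ be the point which differs from $P$ only in the coordinate $x_m$. For $\eta>0$, the function $U=(u-\eta)_+$ vanishes near $\Delta_R(z_0)$. Its extension by zero is therefore a weak subsolution in $Q_r^-(P')$ for $r\lesssim R$. Let $S$ be its supremum in this cylinder. The supersolution $S-U$ equals $S$ below the graph of $\psi$, and hence on a fixed proportion of $P'\circ\delta_r\tilde Q$. By \eqref{wh}, $U\le(1-c^{-1})S$ in $Q^-_{r_0r}(P')$. We iterate down to the scale $d(P,z_0)$ and let $\eta\to0$.
\end{proof}

Letting $R\to\infty$, we obtain the maximum principle for bounded solutions in any domain of the form \eqref{dom}.

\begin{lemma}\label{dp}
For every bounded continuous $f$ there is a unique bounded weak solution $u_f\in C(\overline\Omega)$ with boundary values $f$, and \eqref{rep} holds with a probability measure. If $f$ is a bounded Borel function, then \eqref{rep} defines a weak solution which is continuous in $\Omega$. If moreover $f=0$ on $\Delta_R(z_0)$, then
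\begin{equation}\label{tail}
|u_f(P)|\le c\,(d(P,z_0)/R)^\alpha\sup|f| .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Choose smooth matrices $A_k$, equal to $I_m$ outside compact sets and satisfying \eqref{ell}, such that $A_k\to A$ a.e. Choose compactly supported continuous $f_k$, with $|f_k|\le\sup|f|$, such that $f_k\to f$ locally uniformly. By \cite[Theorem 3.1]{LN1} there are corresponding solutions $u_k\in C(\overline\Omega)$, bounded by $\sup|f|$. They are equicontinuous on compact subsets of $\overline\Omega$. This follows from the interior estimate, and from Lemma \ref{decay} applied to $\pm(u_k-f(z_0))-\eta$. Their $X$-gradients are bounded in $L^2_{\rm loc}(\Omega)$, so a subsequence converges to a solution.

The Riesz representation theorem gives \eqref{rep} for compactly supported $f$. Lemma \ref{decay} shows that the measure has mass one and represents all bounded continuous data. By the interior estimates, bounded pointwise limits of solutions are solutions, and this covers Borel data. Finally, \eqref{tail} follows from Lemma \ref{decay} by taking a continuous majorant of $|f|$.
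\end{proof}

\subsection{Flattening and stability}
Put $\lambda=x_m-\psi(x)$, and let $J=J(x)$ be the Jacobian matrix of $X\mapsto(x,\lambda)$. Then $\det J=1$ and $|J^{\pm1}|\le1+M$. In the coordinates $(z,\lambda)$ the domain is the half-space $\{\lambda>0\}$, the matrix $A$ is replaced by $JAJ^T$, and the operator has the form
\begin{equation}\label{flat}
\nabla\cdot(A\nabla)+T,\qquad \nabla=(\nabla_x,\partial_\lambda),\qquad T=x\cdot\nabla_y+(\lambda+\psi(x))\partial_{y_m}-\partial_t .
\end{equation}
We work in these coordinates until Subsection \ref{sfinal}. By a \emph{field} we mean a measurable, symmetric, bounded and uniformly elliptic matrix $A(z,\lambda)$ in \eqref{flat}. Matrices independent of $x_m$ correspond to fields independent of $\lambda$. In every limit below, the fields involved have a common ellipticity constant.

Given $z_0$ and $\eps>0$, let $X_0=(x_0,\psi(x_0))$. Translation and dilation become the substitution
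\begin{equation}\label{blow}
(z,\lambda)\mapsto\bigl((x_0+\eps x,\ Y_0+\eps^3Y-\eps^2tX_0,\ t_0+\eps^2t),\ \eps\lambda\bigr).
\end{equation}
It preserves the form \eqref{flat}, with $\psi$ replaced by $(\psi(x_0+\eps x)-\psi(x_0))/\eps$.

\begin{lemma}\label{stab}
Let $\psi_k\to\psi$ locally uniformly, with Lipschitz constants at most $M$. Let $f_k$ be continuous and uniformly bounded, with $f_k\to f$ locally uniformly. Let $u_k$ be the solution associated with $\psi_k$, a field $A_k$, and the data $f_k$. Then every subsequence has a further subsequence along which
\begin{equation}\label{conv}
u_k\to u\ \text{ locally uniformly in }\{\lambda\ge0\},\qquad \nabla u_k\rightharpoonup\nabla u\ \text{ in }L^2_{\rm loc}(\{\lambda>0\}).
\end{equation}
Suppose that $A$ is a field such that $A_k\nabla u_k\rightharpoonup A\nabla u$ whenever \eqref{conv} holds. This is the case if $A_k\to A$ locally in measure. Then $u_k$ converges locally uniformly to the solution associated with $\psi$, $A$ and $f$.
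\end{lemma}

\begin{proof}
Compactness follows as in the proof of Lemma \ref{dp}. We can pass to the limit in the weak formulation, and the limit is identified by uniqueness.
\end{proof}

Fix a dense sequence $\{P_k\}_{k\ge1}$ in $\Omega$, and introduce the probability measure
\[
\mu_A:=\sum_{k\ge1}2^{-k}\omega_A(P_k,\cdot).
\]
If $\mu_A(E)=0$, then the continuous function $\omega_A(\cdot,E)$ vanishes identically. Hence $A$ is singular as soon as $\mu_A\perp\nu$.

In the situation of Lemma \ref{stab} with $\psi_k=\psi$, we obtain $\mu_{A_k}\to\mu_A$ weakly. We will use two standard facts about weak convergence of probability measures. It is metrizable, so iterated limits can be replaced by single ones. Also, the map
\begin{equation}\label{usc}
\mu\mapsto\int_K\Phi\d\mu\quad\text{is upper semicontinuous}
\end{equation}
whenever $K$ is compact and $\Phi\ge0$ is continuous.

\subsection{Clocks}
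Let $\vartheta$ be one of the two coordinates $t$ and $y_1$, fixed from now on. We call it the \emph{clock}, and we let $v:=-T\vartheta$. Thus $v=1$ or $v=-x_1$. A set or a function on $\partial\Omega$ is called \emph{special} if it depends only on $(x_1,\psi(x),y_m,\vartheta)$.

\begin{lemma}\label{aver}
Let $C(z,\lambda,\tau)$, $\tau\in\T$, be symmetric, bounded and uniformly elliptic. Assume that $C$ is a finite sum of products $C_j(z,\lambda)g_j(\tau)$ with bounded measurable factors, or a locally uniform limit of such sums. Let $A_\eps=C(z,\lambda,\vartheta/\eps^2)$. Then $\mu_{A_\eps}\to\mu_{\av C}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Assume \eqref{conv}. Since $\nabla\vartheta=0$,
\[
g_j(\vartheta/\eps^2)\nabla u_\eps=\nabla\bigl(g_j(\vartheta/\eps^2)u_\eps\bigr)\rightharpoonup\av{g_j}\nabla u
\]
in the sense of distributions, and therefore in $L^2_{\rm loc}$. Multiplication by $C_j$ preserves weak convergence in $L^2_{\rm loc}$. Hence $A_\eps\nabla u_\eps\rightharpoonup\av C\nabla u$, and Lemma \ref{stab} applies.
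\end{proof}

\section{Homogenization and materials}\label{shom}

\subsection{The cell problem}
Let $(\xi,s,\tau)$ be the coordinates on $\T^3$. Let $\mathcal V$ be the Hilbert space of functions $\chi$ with $\chi,\chi_\xi\in L^2(\T^3)$ and $\av\chi_\xi=0$, normed by $\|\chi_\xi\|_2$. Let $a$ be a measurable function on $\T^3$, bounded above and below by positive constants, and let $p,q\in\R$. We consider the equation
\begin{equation}\label{cell}
\partial_\xi\bigl(a(1+\chi_\xi)\bigr)=p\chi_s-q\chi_\tau,\qquad\chi\in\mathcal V .
\end{equation}
Expansion in Fourier series shows that
\begin{equation}\label{skew}
G\in L^2,\quad \chi\in\mathcal V,\quad G_\xi=p\chi_s-q\chi_\tau\quad\Longrightarrow\quad\av{G\chi_\xi}=0 .
\end{equation}
This gives uniqueness in \eqref{cell} and a bound for $\chi$ in $\mathcal V$ which is independent of $p$ and $q$. The Galerkin method with trigonometric polynomials gives existence. We define $F(a;p,q):=\av{a(1+\chi_\xi)}$. By \eqref{skew},
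\begin{equation}\label{Fid}
F(a;p,q)=\av{a(1+\chi_\xi)^2}=\av a-\av{a\chi_\xi^2}\in[\inf a,\sup a].
\end{equation}

\begin{lemma}\label{Flem}
The function $F$ has the following properties.
\begin{enumerate}
\item[(i)] It is continuous in $(a,p,q)$, with the uniform topology for $a$.
\item[(ii)] If $a_k\to a$ uniformly and $p_k\to\infty$, then $F(a_k;p_k,q)\to F(\av a_s;0,q)$.
\item[(iii)] If $a$ is piecewise constant in $s$, then $F(a;0,q)=\av{F(a(\cdot,s,\cdot);0,q)}_s$.
\item[(iv)] If $a$ depends only on $\xi$, then $F=\av{a^{-1}}^{-1}$. If $a$ is independent of $\xi$, then $F=\av a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from weak compactness in $\mathcal V$ and uniqueness. In (ii), we divide \eqref{cell} by $p_k$ and see that any weak limit $\chi$ of the solutions is independent of $s$. Testing \eqref{cell} with functions independent of $s$ shows that $\chi$ solves the cell problem for $(\av a_s;0,q)$. Moreover, $F(a_k;p_k,q)\to\av{\av a_s(1+\chi_\xi)}$. In (iii) the variable $s$ is only a parameter. In (iv) we have $1+\chi_\xi=\av{a^{-1}}^{-1}a^{-1}$ and $\chi=0$, respectively.
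\end{proof}

\subsection{Materials}
Put
\[
\w:=e_1-e_m,\qquad D:=I_m-e_1e_1^T,\qquad A_0:=\w\w^T+D .
\]
The eigenvalues of $A_0$ lie in $[1/3,3]$. To a pair $(a,b)$, where $a:[0,\infty]\to(0,\infty)$ is continuous and $b>0$ is a constant, we associate the matrix
\begin{equation}\label{matB}
B(\lambda)=a(\lambda)\,\w\w^T+bD,\qquad\text{so that}\quad B_{mm}(\lambda)=a(\lambda)+b .
\end{equation}

Divide $\T^3$, up to a null set, into finitely many open rectangles, and assign a pair $(a_i,b_i)$ to each of them. This defines functions $a(\lambda,\xi,s,\tau)$ and $b(\xi,s,\tau)$. Given $p_0,q_0>0$, the \emph{composite} of these pairs is
\begin{equation}\label{comp}
\bar a(\lambda):=F(a(\lambda,\cdot);p_0\lambda,q_0),\qquad\bar b:=\av b .
\end{equation}
By Lemma \ref{Flem}, $\bar a$ extends continuously to $[0,\infty]$.

\begin{definition}
For $\Lambda\ge1$, let $\M(\Lambda)$ be the smallest class of pairs which contains the constant pairs $(k,k)$, $\Lambda^{-1}\le k\le\Lambda$, and is closed under the formation of composites. The elements of $\M:=\bigcup_\Lambda\M(\Lambda)$ are called \emph{materials}.
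\end{definition}

Every material is obtained from constants in finitely many steps. By \eqref{Fid}, both components of an element of $\M(\Lambda)$ take values in $[\Lambda^{-1},\Lambda]$. We record three operations.
\begin{enumerate}
\item[(M1)] If $(a,b)\in\M(\Lambda)$ and $k>0$, then $(a(k\,\cdot),b)\in\M(\Lambda)$. To see this, multiply every $p_0$ in the construction by $k$.
\item[(M2)] If $(a,b)\in\M$ and $k>0$, then $(ka,kb)\in\M$. To see this, multiply all the constants, and all $p_0$ and $q_0$, by $k$.
\item[(M3)] By Lemma \ref{Flem} (iv), any weighted arithmetic or harmonic mean of the first components of two elements of $\M(\Lambda)$ is the first component of an element of $\M(\Lambda)$. Its second component is the corresponding arithmetic mean.
\end{enumerate}

\subsection{Realization of materials}
In the next lemma, $a(\lambda,\xi,s,\tau)$ and $b(\xi,s,\tau)$ are as in \eqref{comp}. Let $\varphi_2$ and $\varphi_3$ be linearly independent linear functions of $(y_m,\vartheta)$. Then $p:=T\varphi_2$ and $q:=-T\varphi_3$ are Lipschitz functions of $(x,\lambda)$. A superscript $\eps$ means that the cell variables are evaluated at
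\[
(\xi,s,\tau)=(x_1/\eps,\ \varphi_2/\eps^2,\ \varphi_3/\eps^2).
\]

\begin{lemma}\label{hom}
Let $O\subset\partial\Omega$ be open. Let $A_\eps$ and $\bar A$ be fields which coincide, and are independent of $\eps$, for $z\notin O$. Suppose that for $z\in O$,
\[
A_\eps=a^\eps\,\w\w^T+b^\eps D,\qquad \bar A=F(a(\lambda,\cdot);p,q)\,\w\w^T+\av bD .
\]
Then $\mu_{A_\eps}\to\mu_{\bar A}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Assume \eqref{conv}. By Lemma \ref{stab}, it suffices to identify the weak limit of $A_\eps\nabla u_\eps$ in $O\times(0,\infty)$. The operator $D\nabla$ does not contain $\partial_{x_1}$. Hence
\[
b^\eps D\nabla u_\eps=D\nabla(b^\eps u_\eps)\rightharpoonup\av bD\nabla u .
\]
With $\partial_\w=\partial_{x_1}-\partial_\lambda$, it remains to prove that
\begin{equation}\label{goal}
a^\eps\partial_\w u_\eps\rightharpoonup F\,\partial_\w u,\qquad F=F(a(\lambda,\cdot);p,q).
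\end{equation}

Fix $\eta>0$ and a point $(x_0,\lambda_0)$, and let $\chi_0$ solve \eqref{cell} with the parameters frozen at this point. Write $a(1+\partial_\xi\chi_0)=\Psi_0+\Theta_0$, where $\Theta_0$ is the mean in $\xi$. Then $\partial_\xi\Psi_0=p\partial_s\chi_0-q\partial_\tau\chi_0$ and $\av{\Theta_0}=F$ at $(x_0,\lambda_0)$. Let $\chi(\xi,s,\tau)$ and $\Theta(s,\tau)$ be mollifications of $\chi_0$ and $\Theta_0$, with the same kernel. Define $\Psi(x,\lambda,\xi,s,\tau)$ by
\[
\Psi_\xi=p(x,\lambda)\chi_s-q(x,\lambda)\chi_\tau,\qquad\av\Psi_\xi=0 .
\]
At $(x_0,\lambda_0)$ this is the mollification of $\Psi_0$. If the mollification is fine enough, then by continuity
\begin{equation}\label{resid}
a(1+\chi_\xi)-\Psi=\Theta+r,\qquad\av{r^2}\le\eta^2,\qquad|\av\Theta-F|\le\eta
\end{equation}
for $(x,\lambda)$ in a neighbourhood of $(x_0,\lambda_0)$.

Let $\phi\in C_0^\infty(O\times(0,\infty))$ be supported where \eqref{resid} holds, and use $\eps\phi\chi^\eps$ as a test function. We have $A_\eps\nabla u_\eps\cdot e_1=a^\eps\partial_\w u_\eps$ and
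\begin{align*}
\nabla(\eps\phi\chi^\eps)&=\phi\,(\chi_\xi)^\eps e_1+O(\eps),\\
T(\eps\phi\chi^\eps)&=\eps^{-1}\phi\,(\Psi_\xi)^\eps+O(\eps)=\phi\,\partial_\w(\Psi^\eps)-\phi\,(\partial_\w\Psi)^\eps+O(\eps).
\end{align*}
In the last term, $\partial_\w$ acts only on the slow variables $(x,\lambda)$. Both $\Psi^\eps$ and $(\partial_\w\Psi)^\eps$ tend weakly to zero, and $u_\eps$ converges uniformly. An integration by parts therefore gives
\[
\int\phi\,(a\chi_\xi-\Psi)^\eps\,\partial_\w u_\eps\to0 .
\]
By \eqref{resid},
\[
\int\phi\,a^\eps\partial_\w u_\eps=\int\phi\,\Theta^\eps\partial_\w u_\eps+\int\phi\,r^\eps\partial_\w u_\eps+o(1).
\]
Since $\partial_\w(\Theta^\eps)=0$, the first integral on the right tends to $\av\Theta\int\phi\,\partial_\w u$. The second is at most
\[
(\eta+o(1))\Bigl(\int|\phi|\Bigr)^{1/2}\Bigl(\int|\phi|\,|\partial_\w u_\eps|^2\Bigr)^{1/2}
\]
in absolute value. For a general $\phi$ we use a partition of unity and sum these errors by the Cauchy--Schwarz inequality. The total error is at most $\eta$ times a constant independent of $\eta$. This proves \eqref{goal}.
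\end{proof}

The following lemma allows us to use materials as if they were independent of $\lambda$.

\begin{lemma}\label{real}
Let $B$ be the matrix of a material in $\M(\Lambda)$, and let $O$ be a special open set. Let $A$ be a field with $A(z,\lambda)=B(\lambda)$ for $z\in O$. Then $\mu_A$ is a weak limit of measures $\mu_{A'}$, where
\[
A'=A\ \text{ for }z\notin O,\qquad A'=\mathsf c(z)A_0\ \text{ for }z\in O,
\]
and $\mathsf c$ is a special measurable function with values in $[\Lambda^{-1},\Lambda]$.
\end{lemma}

\begin{proof}
We use induction on the number of steps in the construction of the material. For a constant there is nothing to prove. Suppose that the material is a composite \eqref{comp}, and let $\eta>0$.

We cut $O$ along level sets of $x_1$ and of $\psi$ which have measure zero. In this way we find finitely many disjoint special open sets $O_j\subset O$, with $\nu(O\setminus\bigcup O_j)<\eta$, and constants $v_j\ne0$ and $\psi_j$, such that
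\[
|v/v_j-1|<\eta,\qquad|\psi-\psi_jv/v_j|<\eta\qquad\text{on }O_j .
\]
On $O_j$ we use the phases
\[
\varphi_2=p_0\,(y_m+\psi_j\vartheta/v_j),\qquad\varphi_3=q_0\,\vartheta/v_j .
\]
By \eqref{flat},
\[
p=p_0(\lambda+\psi-\psi_jv/v_j),\qquad q=q_0v/v_j .
\]
Thus $|p-p_0\lambda|\le p_0\eta$ and $|q-q_0|\le q_0\eta$.

Let $A^\eta$ be equal to the field $\bar A$ of Lemma \ref{hom} over each $O_j$, to $A_0$ over the rest of $O$, and to $A$ elsewhere. By Lemma \ref{Flem} (i), $A^\eta\to A$ locally in measure as $\eta\to0$. Hence $\mu_{A^\eta}\to\mu_A$. We now apply Lemma \ref{hom} to the sets $O_j$, one at a time. It shows that $\mu_{A^\eta}$ is a limit of measures of fields for which $\bigcup O_j$ is divided, up to a null set, into finitely many special open sets, each carrying one of the constituents $(a_i,b_i)$. Finally we apply the induction hypothesis to these sets, one at a time.
\end{proof}

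\section{Switches and the selection tree}\label{sswitch}

\begin{lemma}\label{switch}
For any $k_0,k_\infty>0$ there is a material $(a,b)$ with $a(0)=k_0$ and $a(\infty)=k_\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of ratios $a(0)/a(\infty)$ attained in $\M$. By (M2) it suffices to show that $\mathcal R=(0,\infty)$. Taking weighted arithmetic means with the constant $1$, we see that $\mathcal R$ is an interval containing $1$. Below we take $p_0=q_0=1$, and we write $F(a)=F(a;0,1)$.

Consider the checkerboard which equals a constant $k$ where $\sin\xi\sin s>0$, and equals $1$ elsewhere. By Lemma \ref{Flem}, its composite has $\bar a(0)=2k/(k+1)$ and $\bar a(\infty)=(k+1)/2$. Letting $k\to\infty$ gives $\inf\mathcal R=0$.

To show that $\mathcal R$ is unbounded, we use two estimates for travelling waves.

\smallskip
\noindent\textit{Claim: For $k>0$ and $0<\delta<1$,}
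\begin{align}
F\bigl(k(1+\tfrac12\cos(\xi+\tau))\bigr)&\ge k-k^3/8,\label{wave1}\\
F\bigl(1+\tfrac\delta4\cos(\xi+\tau)\bigr)&\le1-\delta^2/768.\label{wave2}
\end{align}

\noindent\textit{Proof of the claim.}
Let $a$ be a smooth function of $\xi+\tau$, and put $\chi_0=\av a-a\in\mathcal V$. Since $a_\xi=-\partial_\tau\chi_0$, equation \eqref{cell} can be written as
\[
\partial_\xi(a\chi_\xi)=-\partial_\tau(\chi-\chi_0).
\]
By \eqref{skew}, $\av{a\chi_\xi(\chi_\xi+a_\xi)}=0$, and so $\av{a\chi_\xi^2}\le\av{a\,a_\xi^2}$. For the coefficient in \eqref{wave1} the right-hand side equals $k^3/8$. Hence \eqref{wave1} follows from \eqref{Fid}.

For the coefficient in \eqref{wave2}, we test \eqref{cell} with $\sin(\xi+\tau)$. This gives
\[
\frac\delta8=\av{a\cos(\xi+\tau)}=\bigl\langle\chi_\xi\,\bigl(\sin(\xi+\tau)-a\cos(\xi+\tau)\bigr)\bigr\rangle\le3\av{\chi_\xi^2}^{1/2}.
\]
As $a\ge3/4$, we obtain $\av{a\chi_\xi^2}\ge\delta^2/768$, and \eqref{wave2} follows from \eqref{Fid}. \qed

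\smallskip
Let $r\in\mathcal R$, and choose a material $(a,b)$ with $a(0)=r$ and $a(\infty)=1$. For $0<\delta<1$ define
\[
g(\xi,s,\tau)=\begin{cases}\delta\bigl(1+\frac12\cos(\xi+\tau)\bigr),&0<s<\pi,\\ 2-\delta,&\pi<s<2\pi,\end{cases}
\]
and consider $\bar a(\lambda)=F(a(\lambda)g;\lambda,1)$. By Lemma \ref{Flem} (iii) and \eqref{wave1},
\[
\bar a(0)\ge\tfrac12\bigl(r\delta-(r\delta)^3/8\bigr)+\tfrac12r(2-\delta)=r(1-r^2\delta^3/16).
\]
Since $\av g_s=1+\frac\delta4\cos(\xi+\tau)$, Lemma \ref{Flem} (ii) and \eqref{wave2} give
\[
\bar a(\infty)\le1-\delta^2/768 .
\]
If we replace $g$ by a step function, then $\bar a$ becomes the first component of a material, by (M2). If the step function is uniformly close to $g$, then $\bar a(0)$ and $\bar a(\infty)$ change arbitrarily little. Consequently
\[
\sup\mathcal R\ge r\,\frac{1-r^2\delta^3/16}{1-\delta^2/768}\qquad\text{for all }r\in\mathcal R,\ 0<\delta<1 .
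\]
Suppose that $r_*=\sup\mathcal R$ is finite. We choose $\delta<1/(48r_*^2)$ and let $r\to r_*$. This gives $r_*>r_*$, a contradiction.
\end{proof}

Using Lemma \ref{switch}, we fix two materials $(g_+,b_+)$ and $(g_-,b_-)$ with
\begin{equation}\label{gates}
g_+(\infty)=g_-(0)=12,\qquad g_+(0)=g_-(\infty)=1/12 .
\end{equation}
We also fix $\Lambda\ge2$ such that both belong to $\M(\Lambda)$. This is an absolute constant, since the cell problem does not involve $m$ or $\psi$. The point of the next lemma is that $\Lambda$ does not depend on $N$.

\begin{lemma}\label{tree}
Let $n\ge1$ and $N=2^n$. There is a continuous matrix-valued function $\mathsf B(\mathbf r;h)$ of $\mathbf r\in[0,\infty]^{N-1}$ and $h\in[-1,1]^N$ with the following properties.
\begin{enumerate}
\item[(i)] All values of $\mathsf B$ have eigenvalues in $[(3\Lambda)^{-1},3\Lambda]$. For every $h$ and all $\lambda_1,\dots,\lambda_{N-1}>0$, the function
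\[
\lambda\mapsto\mathsf B(\lambda/\lambda_1,\dots,\lambda/\lambda_{N-1};h)
\]
is the matrix of a material in $\M(\Lambda)$.
\item[(ii)] For $1\le\ell\le N$, let $\mathbf r^\ell=(0,\dots,0,\infty,\dots,\infty)$, with $\ell-1$ zeros. Then $\mathsf B(\mathbf r^\ell;\cdot)$ is smooth, and
\[
\partial_{h_\ell}\mathsf B_{mm}(\mathbf r^\ell;h)\ge\tfrac12(6/7)^{2n}\qquad\text{for all }h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the complete binary tree of depth $n$, and number its leaves $1,\dots,N$ from left to right. Give each interior node the number of the last leaf in its left subtree. This numbers the interior nodes by $1,\dots,N-1$.

To the leaf $\ell$ we assign the pair with both components equal to $(3+h_\ell)/2\in[1,2]$. If the left and right children of the node $j$ carry $(a',b')$ and $(a'',b'')$, then we assign to it the pair
\begin{equation}\label{node}
a=\frac{a'g_+(r_j)}{a'+g_+(r_j)}+\frac{a''g_-(r_j)}{a''+g_-(r_j)},\qquad b=\frac{b'+b''+b_++b_-}4 .
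\end{equation}
Let $\mathsf B$ be the matrix \eqref{matB} of the pair at the root. In \eqref{node}, $a$ is the arithmetic mean of two harmonic means. Hence (i) follows from (M1) and (M3).

Now let $\mathbf r=\mathbf r^\ell$. By \eqref{gates}, the first component at a node is $G(a',a'')$ if $r_j=\infty$, and $G(a'',a')$ if $r_j=0$. Here
\[
G(k,k')=\frac{12k}{k+12}+\frac{k'}{12k'+1}.
\]
The function $G$ is increasing in both variables, $G(1,1)=1$, and $G(2,2)<2$. So the first components at all nodes lie in $[1,2]$. On this range,
\[
\partial_kG=\frac{144}{(k+12)^2}\ge(6/7)^2 .
\]

Consider a node $j$ on the path from the root to the leaf $\ell$. The leaf lies in its left subtree exactly when $\ell\le j$, that is, exactly when $r_j=\infty$. Thus the child on the path always enters $G$ as the first argument. By the chain rule, the first component at the root has derivative at least $\frac12(6/7)^{2n}$ with respect to $h_\ell$. The second component is non-decreasing in $h_\ell$. This proves (ii).
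\end{proof}

The decisive numerical fact is that
\begin{equation}\label{gain}
N\bigl((6/7)^{2n}\bigr)^2=(2592/2401)^n\to\infty\qquad\text{as }n\to\infty .
\end{equation}

\section{A boundary layer estimate}\label{slayer}

In this section we show that, when the coefficients oscillate rapidly in the clock variable, the Kolmogorov measure is distributed within each period according to the normal conductivity at the boundary. We only need an upper bound.

Let $A_*(z)$ be a bounded measurable matrix on $\partial\Omega$. We say that a compact set $K$ is \emph{regular} for $A_*$ if $v\ne0$ on $K$, the restriction $A_*|_K$ is continuous, and
\begin{equation}\label{reg}
\lim_{r\to0}\ \sup_{z_0\in K}\ \frac1{\sigma(\Delta_r(z_0))}\int_{\Delta_r(z_0)}|A_*-A_*(z_0)|\d\sigma=0 .
\end{equation}
By the theorems of Lebesgue, Egorov and Lusin, there are regular sets with $\nu(K)$ arbitrarily close to $1$.

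\begin{lemma}\label{layer}
Let
\[
C(z,\lambda,\tau)=A_*(z)+C_1(\vartheta,\lambda,\tau)
\]
be symmetric, bounded and uniformly elliptic, with $C_1$ continuous on $\R\times[0,\infty)\times\T$. Let $K$ be regular for $A_*$. Let $f\ge0$ be continuous on $\T$, and let $\gamma\ge0$ be such that
\begin{equation}\label{bias}
\av{f\,C_{mm}(z,0,\cdot)}\le\gamma\,\av{C_{mm}(z,0,\cdot)}\qquad\text{for all }z\in K .
\end{equation}
Put $A_\eps=C(z,\lambda,\vartheta/\eps^2)$. Then, for every continuous $\Phi\ge0$,
\[
\limsup_{\eps\to0}\int_K\Phi\,f(\vartheta/\eps^2)\d\mu_{A_\eps}\le\gamma\int_K\Phi\d\mu_{\av C}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$ and a compactly supported continuous function $\zeta\ge1_K\Phi$. Write $f^\eps=f(\vartheta/\eps^2)$. Let $u_\eps$, $U_\eps$ and $W_\eps$ be the solutions for the field $A_\eps$ with the data $1_K\Phi f^\eps$, $\zeta$ and $\zeta(f^\eps-\gamma)$, respectively. Then
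\begin{equation}\label{minimum}
u_\eps-\gamma U_\eps\le\min\{u_\eps,W_\eps\}.
\end{equation}

We first solve a model problem. Given $z_*\in K$, put $v_*=v(z_*)$ and $\mathfrak a(\tau)=C_{mm}(z_*,0,\tau)$. We look for a bounded function $V(\lambda,\tau)$, periodic in $\tau$, such that
\begin{equation}\label{model}
\mathfrak a(\tau)V_{\lambda\lambda}=v_*V_\tau\quad\text{for }\lambda>0,\qquad V(0,\cdot)=f-\gamma .
\end{equation}
The variable $\varsigma=\av{\mathfrak a}^{-1}\int_0^\tau\mathfrak a$ again ranges over $\T$. In this variable, \eqref{model} is the heat equation $\av{\mathfrak a}V_{\lambda\lambda}=v_*V_\varsigma$. Hence there is a solution, continuous up to $\lambda=0$, given by
\[
V=\sum_{k\in\mathbb Z}c_k\exp\Bigl(ik\varsigma-\lambda\sqrt{ikv_*/\av{\mathfrak a}}\Bigr).
\]
Here we use the principal square root, and $c_k$ are the Fourier coefficients of $f-\gamma$ as a function of $\varsigma$. They are bounded by $\sup|f-\gamma|$. By \eqref{bias},
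\[
c_0=\av{f\mathfrak a}/\av{\mathfrak a}-\gamma\le0 .
\]
Since $|v|$ is bounded below on $K$, we can choose $H$, independent of $z_*$, such that
\begin{equation}\label{H}
\zeta(z_*)V(H,\tau)\le\eta/2\qquad\text{for all }\tau .
\end{equation}

\smallskip
\noindent\textit{Claim: If $\eps$ is small, then $u_\eps-\gamma U_\eps\le\eta$ on $\{\lambda=H\eps\}$.}

\noindent\textit{Proof of the claim.}
Suppose not. By \eqref{minimum}, there is a sequence $\eps\to0$ and there are points $(z_\eps,H\eps)$ at which $u_\eps>\eta$ and $W_\eps>\eta$. The first inequality and \eqref{tail} show that $d(z_\eps,z^0_\eps)\le R\eps$ for some $z^0_\eps\in K$, with $R$ independent of $\eps$.

We rescale by \eqref{blow}, with centre $z^0_\eps$. Along a subsequence we may assume that $z_\eps^0\to z_*\in K$ and that $\vartheta(z^0_\eps)/\eps^2\to\tau_*$ in $\T$. We may also assume that the rescaled graph functions converge locally uniformly, and that the rescaled points $(z_\eps,H\eps)$ converge to a point of $\{\lambda=H\}$.

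For both choices of the clock, \eqref{blow} transforms $\vartheta/\eps^2$ into
\[
\vartheta(z^0_\eps)/\eps^2+v(z^0_\eps)t+O(\eps),
\]
locally uniformly. By \eqref{reg} and the continuity of $A_*|_K$ and $C_1$, the rescaled fields converge locally in measure to $C(z_*,0,\tau_*+v_*t)$. The rescaled data of $W_\eps$ converge locally uniformly to $\zeta(z_*)(f(\tau_*+v_*t)-\gamma)$.

By \eqref{model}, the function $\zeta(z_*)V(\lambda,\tau_*+v_*t)$ is a bounded solution of the limit problem. This is true whatever the limit graph is, because the function does not depend on $Y$. By Lemma \ref{stab}, the rescaled $W_\eps$ converge to it locally uniformly. Then \eqref{H} contradicts $W_\eps(z_\eps,H\eps)>\eta$. \qed

\smallskip
The maximum principle in $\{\lambda>H\eps\}$ now gives $u_\eps(P_k)\le\gamma U_\eps(P_k)+\eta$, for each $k$ and all small $\eps$. We sum over $k$ with the weights $2^{-k}$ and use Lemma \ref{aver}. The result is
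\[
\limsup_{\eps\to0}\int_K\Phi f^\eps\d\mu_{A_\eps}\le\gamma\int\zeta\d\mu_{\av C}+\eta .
\]
It remains to let $\eta\to0$ and $\zeta\downarrow1_K\Phi$.
\end{proof}

\section{Proof of the main results}\label{sproof}

\subsection{The Riesz product}
The main results are consequences of the following proposition.

\begin{proposition}\label{key}
Let $A=A(z)$ be a field independent of $\lambda$, and let $0<\eta<1$. There exist a special open set $O$, a special measurable function $\mathsf c$ with values in $[\Lambda^{-1},\Lambda]$, and a compact set $S\subset\partial\Omega$, such that the field
\[
A':=\mathsf c\,A_0\ \text{ on }O,\qquad A':=A\ \text{ outside }O,
\]
satisfies
\[
\nu(O)<\eta,\qquad\nu(S)>1-\eta,\qquad\mu_{A'}(S)<\eta .
\]
\end{proposition}

\begin{proof}
Let $\kappa_1\ge3\Lambda$ be an ellipticity constant for $A$. Let $K$ be regular for $A$, with $\nu(K)>1-\eta/2$. Put
\[
\rho=\frac\eta2,\qquad N=2^n,\qquad\beta=\frac{\rho\,(6/7)^{2n}}{4\kappa_1},\qquad\gamma=1-\beta^2 .
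\]
By \eqref{gain}, $N\beta^2\to\infty$ as $n\to\infty$. We can therefore fix $n$ such that
\begin{equation}\label{choice}
2\gamma^{N/4}<\eta/2 .
\end{equation}
Let $\mathsf B$ be as in Lemma \ref{tree}. We will choose positive numbers in the order
\[
\eps_1,\ \lambda_1,\ \eps_2,\ \lambda_2,\ \dots,\ \lambda_{N-1},\ \eps_N ,
\]
each of them very small in terms of the previous ones. Put
\[
h_j(\vartheta)=\cos(\vartheta/\eps_j^2),\qquad R_0=1,\qquad R_\ell=\prod_{j=1}^\ell(1-\beta h_j).
\]
For $1\le\ell\le N$, let $B_\ell(\vartheta,\lambda,\tau)$ be the mean value, over $\tau_{\ell+1},\dots,\tau_N\in\T$, of
\[
\mathsf B\Bigl(\frac\lambda{\lambda_1},\dots,\frac\lambda{\lambda_{\ell-1}},\infty,\dots,\infty;\ h_1(\vartheta),\dots,h_{\ell-1}(\vartheta),\cos\tau,\cos\tau_{\ell+1},\dots,\cos\tau_N\Bigr).
\]
Define
\[
C_\ell=(1-\rho)A+\rho B_\ell,\qquad\bar A_\ell=\av{C_\ell}_\tau,\qquad A_\ell=C_\ell(z,\lambda,\vartheta/\eps_\ell^2).
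\]
All these matrices have ellipticity constant $\kappa_1$. The functions $C_\ell$ and $\bar A_\ell$ involve only the parameters which precede $\eps_\ell$. Moreover, for $\ell<N$,
\begin{equation}\label{thin}
\bar A_{\ell+1}\to A_\ell\quad\text{pointwise in }\{\lambda>0\},\text{ as }\lambda_\ell\to0 .
\end{equation}

\smallskip
\noindent\textit{Claim: The parameters can be chosen so that, for $1\le\ell\le N$,}
\begin{equation}\label{induct}
\int_KR_\ell\d\mu_{A_\ell}<2\gamma^\ell,\qquad\int R_\ell^{-1}\d\nu<2\gamma^{-\ell/2}.
\end{equation}

\noindent\textit{Proof of the claim.}
Suppose that the parameters preceding $\eps_\ell$ have been chosen so that
\begin{equation}\label{hyp}
\int_KR_{\ell-1}\d\mu_{\bar A_\ell}<2\gamma^{\ell-1},\qquad\int R_{\ell-1}^{-1}\d\nu<2\gamma^{-(\ell-1)/2}.
\end{equation}
For $\ell=1$ this holds trivially. At $\lambda=0$, the first argument of $\mathsf B$ in the definition of $B_\ell$ is $\mathbf r^\ell$. By Lemma \ref{tree} (ii), for each $z$ we have $(C_\ell)_{mm}(z,0,\tau)=g(\cos\tau)$, where $g$ is a function on $[-1,1]$ with
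\[
g\le\kappa_1,\qquad g'\ge\frac\rho2(6/7)^{2n}=2\kappa_1\beta .
\]
Therefore
\[
\av{g(\cos\tau)\cos\tau}=\av{(g(\cos\tau)-g(0))\cos\tau}\ge\kappa_1\beta\ge\beta\av{g(\cos\tau)} .
\]
So \eqref{bias} holds with $f=1-\beta\cos\tau$ and $\gamma=1-\beta^2$. We apply Lemma \ref{layer} with $A_*=(1-\rho)A$ and $\Phi=R_{\ell-1}$. It shows that the first inequality in \eqref{induct} holds for all small $\eps_\ell$. The second also holds for all small $\eps_\ell$, by the Riemann--Lebesgue lemma and the identity
\[
\av{(1-\beta\cos\tau)^{-1}}=\gamma^{-1/2}.
\]
Fix such an $\eps_\ell$. If $\ell<N$, then \eqref{thin}, Lemma \ref{stab} and \eqref{usc} allow us to choose $\lambda_\ell$ so small that \eqref{hyp} holds with $\ell+1$ in place of $\ell$. \qed

\smallskip
Now let
\[
S:=K\cap\{R_N\ge\gamma^{3N/4}\}.
\]
This set is compact. By Chebyshev's inequality, \eqref{induct} and \eqref{choice},
\begin{equation}\label{sep}
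\mu_{A_N}(S)<2\gamma^{N/4}<\eta,\qquad\nu(\partial\Omega\setminus S)<\eta/2+2\gamma^{N/4}<\eta .
\end{equation}

It remains to remove the dependence on $\lambda$. We do this in three steps. By \eqref{usc}, each of them can be made so as to preserve the strict inequality $\mu(S)<\eta$. We start from
\[
A_N=(1-\rho)A(z)+\rho\,\mathsf B\bigl(\lambda/\lambda_1,\dots,\lambda/\lambda_{N-1};h(\vartheta)\bigr),\qquad h=(h_1,\dots,h_N).
\]

First, let $O$ be the special open set on which $\vartheta/\eps^2\in(0,2\pi\rho)$ modulo $2\pi$. Replace $A_N$ by the field which equals $\mathsf B(\lambda/\lambda_1,\dots,\lambda/\lambda_{N-1};h(\vartheta))$ over $O$ and equals $A$ elsewhere. As $\eps\to0$, its measure tends to $\mu_{A_N}$ by Lemma \ref{aver}, and $\nu(O)\to\rho<\eta$. We fix a small $\eps$.

Second, replace $h(\vartheta)$ by a step function with finitely many steps and values in $[-1,1]^N$. By Lemma \ref{stab}, this can be done with an arbitrarily small change of the measure. Now $O$ is divided, up to a null set, into finitely many special open sets. By Lemma \ref{tree} (i), the field over each of them is the matrix of a material in $\M(\Lambda)$.

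Third, apply Lemma \ref{real} to these sets, one at a time. The resulting field $A'$ has the required form, and $\mu_{A'}(S)<\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sfinal}
We return to the original coordinates, and we put $\kappa_0=3\Lambda$. We use the clock $\vartheta=y_1$, so that special functions are independent of $t$. The field $\mathsf c\,A_0$ corresponds to the matrix $\mathsf c\,J^{-1}A_0J^{-T}$. This matrix is symmetric, is independent of $x_m$ and $t$, and satisfies \eqref{ell} with the constant $3\Lambda(1+M)^2\le\kappa$. Hence the modification in Proposition \ref{key} preserves both $\A_\kappa$ and $\A_\kappa^0$.

For $k\ge1$, let $\mathcal G_k$ be the set of $A\in\A$ for which there is a compact set $S_k$ with
\[
\nu(S_k)>1-2^{-k},\qquad\mu_A(S_k)<2^{-k}.
\]
We consider two complete metrics on $\A$, namely
\[
\int|A-A'|\d\nu\qquad\text{and}\qquad\nu(\{A\ne A'\}).
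\]
Convergence in either metric implies local convergence in measure. So $\mathcal G_k$ is open for both, by Lemma \ref{stab} and \eqref{usc}. It is dense for both, by Proposition \ref{key}. By Baire's theorem, $\bigcap_k\mathcal G_k$ is a dense $G_\delta$ set for each of the two metrics.

Let $A\in\bigcap_k\mathcal G_k$. By the Borel--Cantelli lemma, the set $\bigcup_j\bigcap_{k\ge j}S_k$ has $\nu$-measure one and $\mu_A$-measure zero. Thus $\mu_A\perp\nu$, and $A$ is singular. The first metric gives (i), and the second gives (ii). \qed

\subsection{Proof of Theorem \ref{scalar}}
Here $\psi(x)=x_1$, so that $J=I_m-e_me_1^T$ and $JJ^T=A_0$. The field $\mathsf c\,A_0$ therefore corresponds to the matrix $\mathsf c\,I_m$, and special functions are functions of $(x_1,y_m,\vartheta)$. Consider the set of matrices $aI_m$, where $a$ is a measurable function of these variables with values in $[\kappa_0^{-1},\kappa_0]$. It is complete for the metric $\nu(\{a\ne a'\})$, and it is preserved by the modification in Proposition \ref{key}. By the preceding proof, its singular elements are dense. In particular, there is one within distance $\eta$ of $I_m$. The two clocks $y_1$ and $t$ give the two statements. \qed

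\subsection{Proof of Corollary \ref{cor}}
By inner regularity there is a compact set $E$ with $\sigma(E)=0$ and $\omega_A(P,E)>1/2$. By \eqref{tail}, the solution $u=\omega_A(\cdot,E)$ vanishes continuously on $\partial\Omega\setminus E$. This proves (i).

Choose compactly supported continuous functions $f_k\downarrow1_E$. Then $\|f_k\|_{L^p(\sigma)}\to0$, while $u_{f_k}(P)>1/2$. This proves (ii).

Finally, the Euclidean mollifications of $A$ belong to $\A$ and converge to $A$ almost everywhere. By Lemma \ref{stab}, a uniform estimate for them would imply the same estimate for $A$. Hence (iii) follows from (ii). \qed

\end{document}
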